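# Exact Solution of the Massive Dirac Equation in Kerr Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scattering of a spin-half particle by a rotating black hole is governed by the radial equation which Chandrasekhar obtained in 1976. In 1999 Mukhopadhyay and Chakrabarti gave a WKB solution covering the whole exterior. Exact transmission formulae are now known for massless fields, but a rest mass takes the Dirac equation out of the class to which they apply. In this paper we solve the massive radial equation exactly, for arbitrary rest mass and for all Kerr parameters $0\le a\le M$. The wave function is a series which converges at every point outside the horizon. The transmission coefficient is expressed through gamma functions and two convergent products of one explicit $2\times2$ matrix. We then prove that a non-extreme Kerr black hole can absorb a massive mode with no reflection at all, although it can never do so for a massless mode. For an extreme black hole above the corotation frequency the situation is reversed. We also extend the low-energy formulae of Page and Unruh to all massive partial waves in Kerr geometry, with an error which is uniform in the velocity and in the Kerr parameter.

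**Keywords:** Kerr black holes, Dirac equation, exact solutions, transmission coefficient

**PACS Nos.:** 04.70.-s, 04.70.Dy, 03.65.Pm, 02.30.Hq

## 1. Introduction

A Dirac wave falling on a black hole is partly reflected and partly absorbed. The absorbed fraction $T$ determines both the capture cross section and the spectrum of Hawking radiation. In 1976 Chandrasekhar [1] reduced its calculation in Kerr geometry to ordinary differential equations. In the same year Page [2] found $T$ at low energy for massless particles, and Unruh [3] treated massive particles around a small Schwarzschild black hole. Chakrabarti [4] studied the angular equation in 1984, and its spectrum is now well understood [5, 6]. In 1999 Mukhopadhyay [7] reviewed the spatially complete radial solution which he had obtained with Chakrabarti [8]. That solution is a modified WKB approximation with no error bound. It needs separate treatment at turning points, and also below the corotation frequency, where the effective potential is singular.

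For massless fields the radial equation is of confluent Heun type. Mano, Suzuki and Takasugi [9] solved it in 1996, and Casals and Zimmerman [10] later covered the extreme black hole. In 2013 Castro, Lapan, Maloney and Rodriguez [11] showed that monodromy constrains the scattering coefficients without fixing them completely. Exact formulae have also come from isomonodromy [12] and from conformal blocks [13]. Gauge theory methods have recently reached the Proca field on a non-extreme black hole [14].

For a massive Dirac particle the second-order equation has an additional singular point. Dolan and Dempsey [15] computed its quasi-bound states by matrix continued fractions. The closest earlier work is that of Kraniotis [16]. He gave local series with four-term recurrences and, following Schäfke and Schmidt [17], formulated the connection problem through the coefficients of those series. To our knowledge, no counterpart of the global solution and transmission formula of [9, 10] has been given for this equation.

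Here we obtain that solution, equation (34), and the transmission coefficient, equation (39). From them we derive the results on complete absorption in §5.3 and the low-energy formula (48). Three ideas are borrowed:

- Connection coefficients can be read from the large-order terms of a Floquet series [18].
- A Hill determinant can be written as a pairing of two half-infinite solutions, as for the Toda chain [19].
- Monodromy traces constrain scattering [11].

In the next Section we collect the mathematical tools. In §3 we reduce the radial equation to a two-term recurrence. In §4 we bound the angular eigenvalues, and in §5 we solve the radial equation and draw the consequences. §6 contains our conclusions.

## 2. Matrix Products and Asymptotic Analysis

### 2.1 Two infinite products

Let $N(s)$ be a $2\times2$ matrix with $N_{22}=s^2-\nu_0^2$, whose other entries are polynomials of degree at most one. With $\mathbf e=(0,1)^T$ we define a row and a column,

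$$L(s)=\lim_{n\to\infty}\frac{\mathbf e^TN(s+n)\cdots N(s+1)}{\Gamma(s+n+1)^2},\tag{1a}$$

$$C(s)=\lim_{n\to\infty}\frac{N(s)N(s-1)\cdots N(s-n+1)\,\mathbf e}{\Gamma(n-s)^2}.\tag{1b}$$

To see that these limits exist, choose $c\ge\max(1,|\nu_0|)$ so that the three linear entries are bounded by $c|s|$ for $|s|\ge1$. Take points $s_1,s_2,\dots$ with $\rho_j=c/|s_j|\le\frac12$ and $\sum\rho_j^2<\infty$, and put $\rho_0=\frac12$. Starting from $\max(|\alpha_0|,|\beta_0|)=1$, let

$$(\alpha_j,\beta_j)^T=s_j^{-2}N(s_j)(\alpha_{j-1},\beta_{j-1})^T.$$

If $b_j$ is the largest of the numbers $|\alpha_i|,|\beta_i|$ with $i\le j$, then

$$|\alpha_j|\le2\rho_jb_{j-1},\qquad|\beta_j-\beta_{j-1}|\le(2\rho_j\rho_{j-1}+\rho_j^2)\,b_{j-1}.\tag{2}$$

The brackets sum to at most $\Sigma=\rho_1+3\sum_{j\ge1}\rho_j^2$. Hence $b_j\le e^\Sigma$, the sequence $\beta_j$ converges, and $|\beta_\infty-\beta_0|\le\Sigma e^\Sigma$.

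We apply this to $N$ with $s_j=s+j$ and to $N^T$ with $s_j=s+1-j$, setting aside finitely many factors when necessary. Thus the limits (1) converge locally uniformly, with error $O(1/n)$. They are entire in $s$ and in the coefficients of $N$. The same estimate gives, along horizontal lines,

$$\Gamma(1+s)^2L(s)\to\mathbf e^T\quad(s\to+\infty),\qquad\Gamma(-s)^2C(s)\to\mathbf e\quad(s\to-\infty).\tag{3}$$

Both limits also hold as $|\mathrm{Im}\,s|\to\infty$ in a vertical strip.

From the definitions,

$$L(s-1)=L(s)N(s),\qquad C(s)=N(s)C(s-1),\tag{4}$$

so $L(s)C(s)$ has period one. By (3), the periodic entire function $\pi^2LC-\sin^2\pi s$ is $o(e^{2\pi|\mathrm{Im}\,s|})$, and it is therefore constant. So we can write

$$\pi^2L(s)C(s)=\sin^2\pi s-\sin^2\pi\nu,\qquad\text{where}\quad\sin^2\pi\nu=-\pi^2L(0)C(0).\tag{5}$$

Suppose that $\det N$ has no zero on the lattices $\pm\nu+\mathbb Z$. There $L$ and $C$ are non-zero, by (3) and (4), while $LC=0$. Hence there are non-zero numbers $\xi(s)$ on these lattices such that

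$$C(s)=\xi(s)\,\big(L_2(s),-L_1(s)\big)^T.\tag{6a}$$

For an antisymmetric $2\times2$ matrix $E$ one has $NEN^T=(\det N)E$. Together with (4) this gives

$$\xi(s)=\det N(s)\;\xi(s-1).\tag{6b}$$

If $N$ is triangular, Euler's product for the gamma function gives

$$L_2(s)=\frac1{\Gamma(1+s-\nu_0)\Gamma(1+s+\nu_0)},\qquad C_2(s)=\frac1{\Gamma(-s-\nu_0)\Gamma(-s+\nu_0)}.\tag{7}$$

In that case $LC=L_2C_2$, and we may take $\nu=\nu_0$.

### 2.2 Standard asymptotic results

Let $t$ run over $t_0,t_0+1,\dots$, with $t_0$ complex. Comparison with the binomial series and with Kummer's series gives the Abelian theorems

$$c_t\sim t^{b-1},\ \mathrm{Re}\,b>0\quad\Longrightarrow\quad\sum c_tX^t\sim\Gamma(b)(1-X)^{-b}\quad(X\to1^-),\tag{8a}$$

$$c_t\sim1/\Gamma(t+b)\quad\Longrightarrow\quad\sum c_tX^t\sim X^{1-b}e^X\quad(X\to+\infty).\tag{8b}$$

Next consider a traceless $2\times2$ system $dP/d\zeta=(A_0+A_1/\zeta+\cdots)P$, where the series converges for large $\zeta$. Let $A_0$ have eigenvalues $\pm i\kappa$, $\kappa>0$, with eigenvectors $\mathbf e_\pm$. Let $\pm i\beta$ be the diagonal entries of $A_1$ in this basis. It is known [20] that there are unique solutions with

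$$Z^\pm=e^{\pm i\kappa\zeta}\zeta^{\pm i\beta}\big(\mathbf e_\pm+O(1/\zeta)\big)\tag{9}$$

in closed subsectors of $-\pi<\pm\arg\zeta<2\pi$.

Let $\Pi$ be the projection on $Z^+$ along $Z^-$, and let $(\mathcal M_\zeta P)(\zeta)=P(\zeta e^{2\pi i})$. The coefficient of $Z^+$ in any solution can be read on the ray $\arg\zeta=-\pi/2$, where $Z^+$ is dominant. Since (9) for $Z^+$ holds also on $\arg\zeta=3\pi/2$, and since $\det\mathcal M_\zeta=1$, we get

$$\mathrm{tr}(\mathcal M_\zeta\Pi)=\mathrm{tr}\big(\mathcal M_\zeta^{-1}(1-\Pi)\big)=e^{-2\pi\beta}.\tag{10}$$

## 3. Dirac Equation and its Reduction

### 3.1 Separated equations and boundary conditions

We use units with $\hbar=c=G=1$. The black hole has mass $M$ and Kerr parameter $0\le a\le M$. The particle has rest mass $m_p\ge0$. The wave is proportional to $e^{i(\sigma t+m\phi)}$, where $\sigma>m_p$ and $m$ is half an odd integer. Put

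$$\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-),\quad K=(r^2+a^2)\sigma+am,\quad Q=a\sigma\sin\theta+m\,\mathrm{cosec}\,\theta.$$

Chandrasekhar's equations [1], with separation constant $\lambda$, are

$$(\partial_\theta+Q+\tfrac12\cot\theta)S_+=-(\lambda-am_p\cos\theta)S_-,\tag{11a}$$

$$(\partial_\theta-Q+\tfrac12\cot\theta)S_-=(\lambda+am_p\cos\theta)S_+,\tag{11b}$$

$$\Delta^{1/2}(\partial_r-iK/\Delta)P_+=(\lambda-im_pr)P_-,\tag{12a}$$

$$\Delta^{1/2}(\partial_r+iK/\Delta)P_-=(\lambda+im_pr)P_+.\tag{12b}$$

In the notation of [7], $P_+=\Delta^{1/2}R_{+1/2}$ and $P_-=R_{-1/2}$. We write $P=(P_+,P_-)^T$ and define

$$\begin{gathered}z=r-r_-,\quad h=r_+-r_-,\quad p=\sqrt{\sigma^2-m_p^2},\quad\varpi=\sigma+p,\quad\tau=m_p/\varpi,\\ \epsilon=2M\sigma,\quad\eta=\frac{M(\sigma^2+p^2)}p,\quad k=2M^2\sigma+am,\quad q=\frac{2k}h\ \ (h>0).\end{gathered}\tag{13}$$

Then $\varpi(1-\tau^2)=2p$ and $\varpi(1+\tau^2)=2\sigma$. Also $\eta\ge\epsilon$, with equality only for $m_p=0$.

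The corotation frequency is $\sigma_s=-am/(2Mr_+)$. For $a<M$ we have $\epsilon+q=(\sigma-\sigma_s)/\kappa_H$, where $\kappa_H=h/(4Mr_+)$ is the surface gravity. For $a=M$ we have $k=2M^2(\sigma-\sigma_s)$. We leave out the single case $a=M$, $\sigma=\sigma_s$, in which the horizon waves (15b) below do not exist.

At infinity (12) is of the form considered in §2.2, with $\zeta=z$, $\kappa=p$ and $\beta=\eta$. The ingoing and outgoing solutions are

$$J^{\rm in}\sim e^{ipz}z^{i\eta}(1,\tau)^T,\qquad J^{\rm out}\sim e^{-ipz}z^{-i\eta}(\tau,1)^T.\tag{14}$$

At the horizon they are

$$H^{\rm in}\sim(z-h)^{i(\epsilon+q)/2}(1,0)^T,\qquad H^{\rm out}\sim(z-h)^{-i(\epsilon+q)/2}(0,1)^T\qquad(a<M),\tag{15a}$$

$$H^{\rm in}\sim e^{-ik/z}z^{i\epsilon}(1,0)^T,\qquad H^{\rm out}\sim e^{ik/z}z^{-i\epsilon}(0,1)^T\qquad(a=M).\tag{15b}$$

Here (15b) is (9) with $\zeta=1/z$ and $\kappa=|k|$.

For real $\lambda$ the current $|P_+|^2-|P_-|^2$ is conserved. The conjugation $P^*=(\bar P_-,\bar P_+)^T$ on the real axis maps solutions to solutions, and it exchanges "in" and "out". Writing $H^{\rm in}=A_{\rm in}J^{\rm in}+A_{\rm out}J^{\rm out}$, the reflection and transmission coefficients are

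$$R=|A_{\rm out}/A_{\rm in}|^2,\qquad T=1-R>0.\tag{16}$$

Let $\Pi_H$ be the projection on $H^{\rm in}$ along $H^{\rm out}$, and let $\Pi_\infty$ be the projection on $J^{\rm in}$ along $J^{\rm out}$. Since $H^{\rm out}=\bar A_{\rm out}J^{\rm in}+\bar A_{\rm in}J^{\rm out}$, we find

$$\mathrm{tr}(\Pi_H\Pi_\infty)=\frac{|A_{\rm in}|^2}{|A_{\rm in}|^2-|A_{\rm out}|^2}=\frac1T.\tag{17}$$

The solutions (14) and (15) are entire in $\lambda$, and the Wronskian of each pair is independent of $\lambda$. So (17) extends $1/T$ to an entire function of $\lambda$.

### 3.2 Reduction to a two-term recurrence

We have $\Delta=z(z-h)$ and $K/\Delta=\sigma+\epsilon/z+(k+\epsilon h/2)/\Delta$. We substitute

$$P_+=\Phi\,u,\qquad P_-=\Phi\,(1-h/z)^{1/2}v,\qquad\Phi=e^{-ipz}\times\begin{cases}(1-h/z)^{i(\epsilon+q)/2},&a<M,\\ e^{-ik/z},&a=M.\end{cases}\tag{18}$$

With $\vartheta=z\,d/dz$, $\lambda_+=\lambda+im_pr_+$ and $\lambda_-=\lambda-im_pr_-$, we introduce

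$$f=i\varpi(u-\tau v),\qquad w=(\vartheta+i\epsilon)v-\lambda_+u-\tau zf.\tag{19}$$

Equations (12) then become

$$(\vartheta-i\epsilon)u-\lambda_-v=zf,\tag{20a}$$

$$(z-h)w=h\lambda_+u-(2ik+i\epsilon h+h/2)v.\tag{20b}$$

For $a<M$ this system for $(u,v)$ has two regular singular points. At $z=0$ the exponents are $i\epsilon$ and $\frac12+iq$. At $z=h$ they are $0$ for $H^{\rm in}$ and $-\frac12-i(\epsilon+q)$ for $H^{\rm out}$.

Substituting (19) in the term $hw$, we can rewrite (20b) as

$$\psi(\vartheta)v=z(w+h\tau f),\qquad\psi(s)=h(s-\tfrac12)-2ik.\tag{21}$$

Now we expand $u=\sum u_sz^s$, and likewise $v,f,w$, with $s$ advancing in unit steps. Equations (20a) and (21) give

$$v_s=\frac{w_{s-1}+h\tau f_{s-1}}{\psi(s)},\qquad u_s=\frac{f_{s-1}+\lambda_-v_s}{s-i\epsilon}.\tag{22}$$

By (19), $f_s=i\varpi(u_s-\tau v_s)$ and $w_s=(s+i\epsilon)v_s-\lambda_+u_s-\tau f_{s-1}$. Inserting (22) we obtain

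$$(s-i\epsilon)\,\psi(s)\begin{pmatrix}f_s\\ w_s\end{pmatrix}=N(s)\begin{pmatrix}f_{s-1}\\ w_{s-1}\end{pmatrix},\tag{23}$$

where, with $\nu_0^2=\lambda_+\lambda_--\epsilon^2$,

$$N(s)=\begin{pmatrix}i\varpi\,\psi(s)&i\varpi\,[\lambda_--\tau(s-i\epsilon)]\\ -[\lambda_++\tau(s-i\epsilon)]\,\psi(s)&s^2-\nu_0^2\end{pmatrix}\begin{pmatrix}1&0\\ h\tau&1\end{pmatrix}.\tag{24}$$

The terms in $s^2$ cancel in $N_{21}$, so this matrix is of the type treated in §2.1. Using $\lambda_+-\lambda_-=2iMm_p$, we find

$$\det N(s)=2ip\,(s+i\eta)(s-i\epsilon)\,\psi(s).\tag{25}$$

From now on $L$, $C$, $\nu$ and $\xi$ refer to the matrix (24).

## 4. Eigenvalues of Angular Dirac Equation

Equations (11) form an eigenvalue problem $\mathcal AS=\lambda S$ for $S=(S_+,S_-)^T$, with measure $\sin\theta\,d\theta$. We use the following facts from [5]. The operator $\mathcal A$ is self-adjoint. Its spectrum consists of simple eigenvalues, which are analytic in $a\sigma$ and $am_p$. For $a=0$ they are $\pm\ell$, where $\ell=j+\frac12$ and $j=|m|,|m|+1,\dots$.

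In terms of the Pauli matrices, the part of $\mathcal A$ which depends on $a$ is $-a\sigma\sin\theta\,\sigma_1-am_p\cos\theta\,\sigma_3$. Its norm is $a\sigma$. So the eigenvalue continued from $\pm\ell$ obeys

$$|\lambda\mp\ell|\le a\sigma.\tag{26}$$

If $m_p=0$ and $\lambda=0$, the equations decouple and give $S_\pm\propto\sin^{-1/2}\theta\,\tan^{\mp m}(\theta/2)\,e^{\pm a\sigma\cos\theta}$. These functions are not square integrable. Thus $\lambda\ne0$ for massless particles.

We also need the case

$$a=M,\qquad m=-n,\quad n\ge\tfrac32,\qquad\sigma=\sigma_s=\frac n{2M},\qquad0\le b=Mm_p<\frac n2.$$

Let $\lambda$ be an eigenvalue of smallest modulus. By (26) no eigenvalue crosses zero when the perturbation is switched on, so $\lambda$ belongs to $j=n$. Also $|\lambda|\ge(n+1)/2$.

For an upper bound we use $S=\sin^{n-1/2}\theta\,(\cos\frac\theta2,\sin\frac\theta2)^T$. It is the eigenfunction for $a=0$ with eigenvalue $n+\frac12$, and it satisfies $(\sin\theta\,\sigma_1+\cos\theta\,\sigma_3)S=S$. Therefore

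$$\mathcal AS=\left[\tfrac12(n+1)\sin\theta\,\sigma_1+(n+\tfrac12-b)\cos\theta\,\sigma_3\right]S.$$

The mean value of $\cos^2\theta$ in this state is $1/(2n+2)$. Since $\lambda^2\le\|\mathcal AS\|^2/\|S\|^2$, we get

$$\lambda^2+b^2\le\frac{(2n+1)(n+1)}8+\frac{(n+\frac12-b)^2}{2n+2}+b^2.\tag{27}$$

The right side is convex in $b$, so it is largest at $b=0$ or at $b=n/2$. At either end its ratio to $n^2$ decreases with $n$. For $n=\frac32$ the two end values are $\frac{41}{20}$ and $\frac{17}8$, both less than $\frac94$. Hence $\lambda^2+b^2<n^2$ for every $n\ge\frac32$, and

$$\delta_0=\sqrt{n^2-\lambda^2-M^2m_p^2}>0,\qquad n-\delta_0\ge\frac{\lambda^2}{2n}\ge\frac{(n+1)^2}{8n}\ge\frac12.\tag{28}$$

## 5. Solution of Radial Dirac Equation

### 5.1 The wave function

We first assume that

$$\cos2\pi\nu\notin\{1,\ -1,\ \cosh2\pi\epsilon,\ \cosh2\pi\eta,\ -\cosh2\pi q\},\tag{29}$$

the last value being omitted when $a=M$. Then the lattices $\pm\nu+\mathbb Z$ are distinct and contain no zero of (25). The remaining cases are dealt with at the end of §5.2. Define

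$$\gamma(s)=\begin{cases}h^{-s}\,\Gamma(i\epsilon-s)\,\Gamma(\frac12+iq-s),&a<M,\\ (2ik)^{-s}\,\Gamma(i\epsilon-s),&a=M,\end{cases}\tag{30}$$

with principal values of the powers. In both cases $\gamma(s-1)=(s-i\epsilon)\psi(s)\gamma(s)$. By (4), the recurrence (23) is solved by

$$(f_s,w_s)^T=\gamma(s)\,C(s),\qquad s\in\nu+\mathbb Z.\tag{31}$$

Let $Y_\nu$ be the series for $P$ obtained from (31), (22) and (18). We define $Y_{-\nu}$ in the same way.

As $s\to-\infty$, (3) gives $f_s=o(w_s)$ and

$$w_s\sim h^{-s}(-s)^{1/2+i(\epsilon+q)}\quad(a<M),\qquad w_s\sim\frac{(2ik)^{-s}}{\Gamma(-s-i\epsilon)}\quad(a=M).\tag{32}$$

For the other end of the series, (6b) and (25) show that

$$F(s)=\frac{\gamma(s)\,\xi(s)}{(2ip)^s\,\Gamma(1+s+i\eta)}\tag{33}$$

is constant on each lattice. So, as $s\to+\infty$, (6a) and (3) give $w_s=o(f_s)$ and

$$f_s\sim F(\nu)\,\frac{(2ip)^s}{\Gamma(1+s-i\eta)}.$$

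The series for $Y_{\pm\nu}$ therefore converge for $|z|>h$, which includes every $r>r_+$, and they solve (12). They are independent, because a circuit of a large circle multiplies them by the different factors $e^{\pm2\pi i\nu}$.

Now we impose the inner boundary condition. For $a<M$, (32) and (8a) give

$$w\sim\Gamma\big(\tfrac32+i(\epsilon+q)\big)\,(1-h/z)^{-3/2-i(\epsilon+q)}\qquad(z\to h^+).$$

For $a=M$, (32) and (8b) give $w\sim(2ik/z)^{1+i\epsilon}e^{2ik/z}$ as $z\to0$ with $2ik/z>0$. In each case this growth comes from $H^{\rm out}$ alone, and it fixes the coefficient of $H^{\rm out}$. It is the same for $\nu$ and for $-\nu$. Hence $Y_\nu-Y_{-\nu}$ is purely ingoing at the horizon.

At infinity, (8b) gives $f\sim F(\nu)(2ipz)^{i\eta}e^{2ipz}$ on the ray $\arg z=-\pi/2$. The dominant solution on this ray is $J^{\rm in}$, for which $f\sim2ip\,z^{i\eta}e^{2ipz}$. So the coefficient of $J^{\rm in}$ in $Y_\nu$ is $(2ip)^{i\eta-1}F(\nu)$.

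Thus *the solution which is ingoing at the horizon and has unit incident amplitude is, for all $r>r_+$,*

$$\boxed{\;P=(2ip)^{1-i\eta}\,\frac{Y_\nu-Y_{-\nu}}{F(\nu)-F(-\nu)}\;}\tag{34}$$

For real $\lambda$ the denominator cannot vanish, because conservation of the current gives $A_{\rm in}\ne0$.

### 5.2 Reflection and transmission coefficients

Let $\mathcal M$ denote continuation once round a large circle in the positive sense. It acts in the same way on $P$ and on $(u,v)$, and $\det\mathcal M=1$. From (10),

$$\mathrm{tr}(\mathcal M\Pi_\infty)=e^{-2\pi\eta}.\tag{35}$$

For $a<M$, let $\mathcal M_h$ be the continuation of $(u,v)$ round $z=h$. The exponents found in §3.2 give

$$\mathcal M_h^{-1}=\Pi_H-e^{-2\pi(\epsilon+q)}(1-\Pi_H).$$

The product $\mathcal M\mathcal M_h^{-1}$ is a continuation round $z=0$, so its trace is $e^{-2\pi\epsilon}-e^{-2\pi q}$. Therefore

$$\mathrm{tr}(\mathcal M\Pi_H)=\frac{\mathrm{tr}\,\mathcal M+e^{2\pi q}-e^{2\pi\epsilon}}{1+e^{2\pi(\epsilon+q)}}\qquad(a<M).\tag{36a}$$

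For $a=M$ we apply (10) with $\zeta=1/z$, so that $\mathcal M_\zeta=\mathcal M^{-1}$. Here $Z^+=H^{\rm out}$ and $\beta=\epsilon$ if $k>0$, while $Z^+=H^{\rm in}$ and $\beta=-\epsilon$ if $k<0$. With $\varsigma=\mathrm{sgn}\,k$ this gives

$$\mathrm{tr}(\mathcal M^\varsigma\Pi_H)=e^{-2\pi\varsigma\epsilon}\qquad(a=M).\tag{36b}$$

Equations (35) and (36) do not depend on the assumption (29).

In the basis $(Y_\nu,Y_{-\nu})$ we have $\mathcal M=\mathrm{diag}(e^{2\pi i\nu},e^{-2\pi i\nu})$. Let $x(\pm\nu)$ and $y(\pm\nu)$ be the diagonal entries of $\Pi_H$ and $\Pi_\infty$ in this basis. Each pair sums to one. Solving (35) and (36), we get

$$y(\nu)=e^{-\pi(\eta+i\nu)}\,\frac{\sin\pi(\nu+i\eta)}{\sin2\pi\nu},\tag{37}$$

$$x(\nu)=\frac{\sin\pi(\nu+i\epsilon)}{\sin2\pi\nu}\times\begin{cases}\dfrac{\cos\pi(\nu+iq)}{\cosh\pi(\epsilon+q)},&a<M,\\[2mm] e^{-\varsigma\pi(\epsilon+i\nu)},&a=M.\end{cases}\tag{38}$$

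In §5.1 we found the range of $\Pi_H$ and the kernel of $\Pi_\infty$. With the diagonal entries, these determine both projections:

$$\Pi_HY_{\pm\nu}=\pm x(\pm\nu)(Y_\nu-Y_{-\nu}),\qquad\Pi_\infty Y_{\pm\nu}=F(\pm\nu)\left[\frac{y(\nu)}{F(\nu)}Y_\nu+\frac{y(-\nu)}{F(-\nu)}Y_{-\nu}\right].$$

Substituting in (17), we obtain *the exact transmission coefficient*,

$$\boxed{\;\frac1T=(1-W)\left[x(\nu)y(\nu)-\frac{x(-\nu)y(-\nu)}W\right],\qquad W=\frac{F(-\nu)}{F(\nu)}\;}\tag{39}$$

and $R=1-T$. Apart from gamma functions, the only non-elementary quantities are $\nu$ and $\xi(\pm\nu)$. They are given by (5) and (6a), with no matching radius and no root search. The derivation holds also for complex $\lambda$, with $1/T$ defined by (17).

It remains to consider the cases excluded by (29). Fix $M,a,m$ and $\tau$. Then $\cos2\pi\nu$ is analytic in $(\sigma,\lambda)$. As $\sigma\to0$ the upper row of $N$ vanishes, so $\cos2\pi\nu\to\cos2\pi\lambda$ by (7). This limit is zero at $\lambda=\frac14$, whereas every value in (29) has modulus at least one. So (29) fails only on a proper analytic subset of the $(\sigma,\lambda)$ half-plane. Since $P$ and $T$ are continuous in these parameters, they are given there by the limits of (34) and (39).

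### 5.3 Complete absorption

Let $\lambda$ be real. Since $(\mathcal MP)^*=\mathcal M^{-1}P^*$, the trace of $\mathcal M$ is real. Suppose that (29) holds and that $\nu=i\delta$ with $\delta>0$. Comparison of the eigenvalues of $\mathcal M$ shows that $Y_{-\nu}=c\,Y_\nu^*$ for some constant $c$. Write

$$Y_\nu=B_1H^{\rm in}+B_2H^{\rm out}=D_1J^{\rm in}+D_2J^{\rm out}.$$

The coefficients of $H^{\rm out}$ in $Y_{\pm\nu}$ are equal, so $c\bar B_1=B_2$. Also $W=c\bar D_2/D_1$. Hence

$$|W|^2=R_HR_\infty,\qquad R_H=|B_2/B_1|^2,\qquad R_\infty=|D_2/D_1|^2.$$

The computation in (17) gives $x(\nu)=1/(1-R_H)$ and $y(\nu)=1/(1-R_\infty)$. Thus $R_H=-x(-\nu)/x(\nu)$ and $R_\infty=-y(-\nu)/y(\nu)$. For $a<M$ these are

$$R_H=\frac{\sinh\pi(\epsilon-\delta)\cosh\pi(q-\delta)}{\sinh\pi(\epsilon+\delta)\cosh\pi(q+\delta)},\qquad R_\infty=e^{-2\pi\delta}\,\frac{\sinh\pi(\eta-\delta)}{\sinh\pi(\eta+\delta)}.\tag{40}$$

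For all $a\le M$, equation (39) now takes the form

$$T=\frac{(1-R_H)(1-R_\infty)}{|1-W|^2},\qquad R=\frac{R_H+R_\infty-2\,\mathrm{Re}\,W}{|1-W|^2}.\tag{41}$$

This is the formula of a Fabry–Pérot cavity with two mirrors. In particular, $R=0$ if and only if $R_H=R_\infty$ and $W$ is real and positive. For massless fields of integral spin, interference of this kind was found near $a=M$ and $\sigma=\sigma_s$ by approximate matching [21, 22]. Equation (41) is exact. Total transmission has been studied at complex frequencies [23], but here the frequency is real and $\lambda$ is a true eigenvalue of (11).

**Necessary conditions.** For any value of $\nu$, $R=0$ means $H^{\rm in}\propto J^{\rm in}$. By conjugation this implies $\Pi_H=\Pi_\infty$. If $a=M$ and $k>0$, then (35) and (36b) force $\eta=\epsilon$, that is, $m_p=0$. If $a<M$, then (35) and (36a) force

$$e^{2\pi q}\big(1-e^{2\pi(\epsilon-\eta)}\big)=e^{2\pi\epsilon}+e^{-2\pi\eta}-\mathrm{tr}\,\mathcal M.\tag{42}$$

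Suppose that $a<M$, $m_p=0$ and $R=0$. Then (42) gives $\mathrm{tr}\,\mathcal M=2\cosh2\pi\epsilon$. By (35), the diagonal entries of $\mathcal M$ in the basis (14) are $e^{\mp2\pi\epsilon}$. As $\det\mathcal M=1$, one off-diagonal entry vanishes, and by conjugation so does the other.

So the pair $(u,v)$ belonging to $J^{\rm in}$ is analytic at $z=h$, and it is multiplied by $e^{-2\pi\epsilon}$ round $z=0$. Its exponent at $z=0$ must then be $i\epsilon$. It follows that $z^{-i\epsilon}e^{-2i\sigma z}(u,v)$ is entire. By (9) it tends to $(1,0)$ in all directions, so Liouville's theorem gives $v=0$ and $u\ne0$. Equation (12b) now gives $\lambda=0$, which was excluded in §4.

**Existence for massive particles.** Fix $M$ and $m_p>0$. Take $m=-n$ with $n\ge\frac32$ and $n>2Mm_p$. We use $(h,q)$ as independent parameters, so that

$$a=\sqrt{M^2-h^2/4},\qquad k=qh/2,\qquad\sigma=(k+an)/(2M^2).$$

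For $\lambda$ we take the analytic continuation of the eigenvalue in (28). The coefficients of $N$ are then analytic in $(h,q)$ near $h=0$.

At $h=0$ the first column of $N$ vanishes, $\epsilon=n$ and $\nu_0=i\delta_0$. By (5), (7) and (28), the condition (29) holds for small $h>0$ and bounded $q$. As $\mathrm{tr}\,\mathcal M$ is real, we have $\nu=i\delta(h,q)$, where $\delta$ is real analytic and $\delta(0,q)=\delta_0$.

At $h=0$ and $s=\pm i\delta_0$, equations (4) and (7) give

$$\frac{C_1(s)}{L_2(s)}=i\varpi\,[\lambda_--\tau(s-i\epsilon)]\,\frac{\Gamma(1+2s)}{\Gamma(1-2s)}.$$

This is not zero, since the square bracket has real part $\lambda$. By (30) and (33), therefore, $W=h^{2i\delta}W_0(h,q)$, where $W_0$ is analytic and non-zero near $h=0$.

The condition $R_H=R_\infty$ means $x(\nu)=y(\nu)$, which is (42) with $\mathrm{tr}\,\mathcal M=2\cosh2\pi\delta$. At $h=0$, where $\eta$ takes a value $\eta_0>n$, it has the simple root $q_*$ given by

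$$e^{2\pi q_*}=\frac{e^{2\pi n}+e^{-2\pi\eta_0}-2\cosh2\pi\delta_0}{1-e^{2\pi(n-\eta_0)}}.\tag{43}$$

The root is real, because (28) gives $e^{2\pi n}\ge e^\pi e^{2\pi\delta_0}>2\cosh2\pi\delta_0$. By the implicit function theorem, $R_H=R_\infty$ along an analytic curve $q(h)$ with $q(0)=q_*$.

On this curve the phase of $W$ is $2\delta\log h+\arg W_0$. It tends monotonically to $-\infty$ as $h\to0^+$. So it equals $-2\pi l$ at one point $h_l$ for each large integer $l$, and $R=0$ there. Moreover $h_{l+1}/h_l\to e^{-\pi/\delta_0}$. Since $M-a\sim h^2/(8M)$, we have

$$\frac{M-a_{l+1}}{M-a_l}\to e^{-2\pi/\delta_0},\qquad\frac{\sigma_l-\sigma_s}{\kappa_H}\to n+q_*,\tag{44}$$

where $\sigma_s$ and $\kappa_H$ are evaluated at $a=a_l$.

**Existence for massless particles.** Take $a=M$, $m_p=0$ and $m=-n\le-\frac32$, with $k>0$ as the small parameter. The same argument gives $\nu=i\delta(k)$ and $W=k^{2i\delta}W_0(k)$, with $W_0$ analytic and non-zero near $k=0$. Now $\eta=\epsilon$, so (37) and (38) give $R_H=R_\infty$ identically. Only the phase condition remains. It holds at a sequence $k_l\to0^+$ with $k_{l+1}/k_l\to e^{-\pi/\delta_0}$.

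We have proved the following statements.

1. *For $a<M$ and $m_p=0$, every mode has $R>0$ at every frequency.*
2. *For every $m_p>0$ and every $m=-n$ with $n\ge\frac32$ and $n>2Mm_p$, a mode with $j=n$ has $R=0$ at an infinite sequence of Kerr parameters $a_l<M$ and real frequencies $\sigma_l>m_p$. The sequence obeys (44).*
3. *For $a=M$ and $m_p>0$, every mode has $R>0$ when $\sigma>\sigma_s$.*
4. *For $a=M$, $m_p=0$ and every $m\le-\frac32$, a mode with $j=|m|$ has $R=0$ at an infinite sequence of frequencies decreasing to $\sigma_s$.*

### 5.4 Low energies

We set $M=1$, fix $\ell$ and $m$, and let $\sigma\to0$. All estimates below are uniform in $0\le a\le1$ and $0\le\tau<1$. The notation $A\asymp B$ means that $|A/B|$ is bounded above and below by positive constants. Since $h^2+4a^2=4$ and $|m|\ge\frac12$, we have $h+|k|\asymp1$.

The physical eigenvalue is close to an integer, where the separate factors of (39) are singular. We therefore work first on the complex circle $|\lambda\mp\ell|=\frac14$.

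The upper row of $N$ carries the factor $\varpi=O(\sigma)$, and $\nu_0^2=\lambda^2+O(\sigma)$. As $L$ and $C$ are analytic in the coefficients of $N$, (7) holds up to $O(\sigma)$, and $C_1=O(\sigma)$. By (5) we may take $\nu=\pm\lambda+O(\sigma)$, with the sign for which $\mathrm{Re}\,\nu>0$. The condition (29) fails at no more than finitely many points of the circle, and these are covered by continuity.

At the zero $s=-\lambda+O(\sigma)$ of (5) we use $\xi=C_1/L_2$, together with $C_1(s)=N_{11}C_1(s-1)+N_{12}C_2(s-1)$. This gives

$$\xi(s)=-i\varpi(1+\tau)\,s\,\frac{\Gamma(1+2s)}{\Gamma(1-2s)}\,[1+O(\sigma)].\tag{45a}$$

At the zero $s=\lambda+O(\sigma)$ we use instead $\xi(s)=-\det N(s)\,C_2(s-1)/L_1(s-1)$, where

$$L_1(s-1)=L_1(s)N_{11}+L_2(s)N_{21}=-\frac{(1+\tau)\,s\,\psi(s)}{\Gamma(1+2s)}+O(\sigma).$$

Here $\psi(s)\asymp1$, because $|\mathrm{Re}\,\psi|\ge h/5$ and $|\psi|\ge2|k|-O(h)$. With (25) we get

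$$\xi(s)=i\varpi(1-\tau)(s+i\eta)\,\frac{\Gamma(1+2s)}{\Gamma(1-2s)}\,[1+O(\sigma)].\tag{45b}$$

Put $G_\pm=x(\pm\nu)y(\pm\nu)$ and $U=-G_-/W$. The numbers $G_\pm$ are bounded on the circle, and (39) reads

$$1/T=U+G_++G_-+G_+G_-/U.$$

The reflection formula for the gamma function gives exactly

$$U=\frac{\xi(\nu)}{\xi(-\nu)}\;\frac{\pi^2e^{-\pi\eta}(2p)^{-2\nu}}{\Omega(\nu)\sin^2(2\pi\nu)\,\Gamma(\nu+i\epsilon)\Gamma(1+\nu-i\epsilon)\Gamma(\nu-i\eta)\Gamma(1+\nu+i\eta)},\tag{46}$$

where

$$\Omega(s)=\begin{cases}\pi^{-1}h^{2s}\cosh\pi(\epsilon+q)\,\Gamma(s+\frac12+iq)\,\Gamma(s+\frac12-iq),&a<M,\\ |2k|^{2s}e^{\varsigma\pi\epsilon},&a=M.\end{cases}$$

Inserting (45), and using $(1\pm\tau)/(1\mp\tau)=(\sigma\pm m_p)/p$, we find $U=[1+O(\sigma)]/T_0(\nu)$, where

$$T_0(s)=(2p)^{2s}\,\Omega(s)\,e^{\pi\eta}\,\Gamma(s+i\eta)\Gamma(s-i\eta)\left[\frac{\Gamma(s)}{\Gamma(2s)\Gamma(2s+1)}\right]^2\Lambda_\pm(s),\tag{47}$$

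$$\Lambda_+(s)=s^2\,\frac{\sigma+m_p}p,\qquad\Lambda_-(s)=(s^2+\eta^2)\,\frac{\sigma-m_p}p.$$

Let $Z=p(1+\eta)$, so that $\sigma^2\le Z\le3\sigma$. Since $1-\tau\asymp p/\sigma$, Stirling's formula gives, for $|s-\ell|\le\frac13$,

$$\Omega(s)\asymp1,\qquad T_0(s)\asymp(\sigma/Z)^{\pm1}Z^{2\,\mathrm{Re}\,s},\qquad T_0'(s)/T_0(s)=2\log Z+O(1).$$

In particular $T_0=O(\sigma)$, so $1/T=U[1+O(\sigma)]$. Replacing $\nu$ by $\pm\lambda$, we obtain on the circle

$$T_0(\pm\lambda)/T=1+O(\sigma|\log\sigma|).$$

The left side is analytic in $\lambda$ inside the circle. By the maximum principle the same estimate holds there, and so it holds at the physical eigenvalue. By (26), we may then replace $\pm\lambda$ by $\ell$ within the same error.

Evaluating the gamma functions and restoring $M$, we find that *the partial wave with $j=\ell-\frac12$ and $\lambda\simeq\pm\ell$ has*

$$\begin{aligned}T={}&\left[\frac{(\ell-1)!}{(2\ell-1)!\,(2\ell)!}\right]^2(2p)^{2\ell}\,\Lambda_\pm(\ell)\,\frac{2\pi\eta}{1-e^{-2\pi\eta}}\prod_{l=1}^{\ell-1}(l^2+\eta^2)\\&\times\prod_{l=1}^{\ell}\left[(2l-1)^2(M^2-a^2)+4a^2m^2\right]\;\big[1+O(M\sigma\,|\log M\sigma|)\big].\end{aligned}\tag{48}$$

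*The constant in the error depends only on $\ell$ and $m$.* It is independent of the Kerr parameter and of the velocity $p/\sigma$.

For $m_p=0$ the leading term of (48) is Page's formula [2], and for $j=\frac12$ it is $M^2\sigma^2$. For $m_p>0$ and $j=\frac12$ the last product equals $M^2$ for every $a$. The two values of $T$, added and multiplied by $\pi/p^2$, give to leading order

$$\frac{2\pi M^2\sigma}p\;\frac{2\pi\eta}{1-e^{-2\pi\eta}},$$

which is the cross section that Unruh [3] found for $a=0$.

## 6. Conclusions

We have solved the radial Dirac equation in Kerr geometry without approximation, for particles of any rest mass. The wave function (34) converges throughout the exterior, and (39) gives the transmission and reflection coefficients. The same expressions hold above and below the top of the potential barrier, on both sides of the corotation frequency, and for the extreme black hole. They replace the WKB solution of [7, 8]. Once a local division into ingoing and outgoing parts is chosen, space-dependent coefficients of the kind used there can be evaluated from (34).

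The exact solution shows that the rest mass changes the absorption qualitatively. A non-extreme black hole always reflects part of a massless wave. For any non-zero rest mass, however small, there are infinitely many non-extreme Kerr parameters at which a mode is absorbed completely. For the extreme black hole above corotation, only massless modes can be absorbed completely. Our existence proof applies near $a=M$, and it does not determine the smallest Kerr parameter at which this happens.

At low energy the solution gives the elementary formula (48), which contains the results of Page and Unruh and remains valid for arbitrarily slow particles. Equations (39) and (48) supply the greybody factors needed for the Hawking emission of massive fermions by rotating black holes.
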